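\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Schr\"odinger equations with superlinear L\'evy noise]{Stochastic nonlinear Schr\"odinger equations driven by superlinear L\'evy noise: the sharp range of growth}
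\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the nonlinear Schr\"odinger equation in $L^2(\R^n)$ with jump noise in the Marcus form, whose coefficient grows like $|u|^\alpha u$. Let $\psi$ be the characteristic exponent of the noise. For the pure power we show that small data have unique solutions, depending on the data in a Lipschitz way in probability, if and only if $(n-2)\alpha\le2$ and $\psi(\xi)=O(|\xi|^{4/(n\alpha)})$. In this whole range, endpoints included, we prove global well-posedness for large data and general coefficients, under a further condition which every symmetric noise and every subcritical noise satisfies. The deterministic nonlinearity may be mass-critical, with mass below that of the ground state if it is focusing. In dimensions $n\le4$, an arbitrarily weak Cauchy noise in the coefficient of the focusing mass-critical nonlinearity prevents blow-up for data of any mass.

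\medskip
\noindent\textbf{Keywords:} Nonlinear Schr\"odinger equation, L\'evy noise, Marcus canonical form, superlinear noise, critical exponent.

\noindent\textbf{AMS Subject Classification.} 60H15; 35Q55; 60G51.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{eq:main}
\dd u(t)=\ii\big[\Delta u(t)-\lambda|u(t)|^{2\sigma}u(t)\big]\dd t-\ii\sum_{j=1}^m g_j(u(t-))\diamond\dd L_j(t),\qquad u(0)=u_0,
\end{equation}
in $L^2(\R^n)$. Here $\lambda\in\R$, $0<\sigma\le\frac2n$, the symbol $\diamond$ denotes the Marcus product, and $g=(g_1,\dots,g_m)$ has the form $g(y)=h(|y|)y$ with $h:[0,\infty)\to\R^m$. The noise $L$ is an $\R^m$-valued L\'evy process without Gaussian part, with drift $b$ and L\'evy measure $\nu$ on $B=\{0<|z|\le1\}$. Thus $\E e^{-\ii\xi\cdot L(t)}=e^{-t\psi(\xi)}$, where
\[
\psi(\xi)=\ii b\cdot\xi+\int_B\big(1-e^{-\ii z\cdot\xi}-\ii z\cdot\xi\big)\nu(\dd z).
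\]
The main example is $g(y)=|y|^\alpha y$, which describes a medium whose nonlinear response fluctuates at random.

Brze\'zniak, Liu and Zhu \cite{BLZ} proved a stochastic Strichartz estimate for jump noise. They deduced that \eqref{eq:main}, with $b=0$, has a unique global solution if $\sigma<\frac2n$ and the functions $g_j$ and $g_j'g_k$ are globally Lipschitz. This excludes $|y|^\alpha y$ for every $\alpha>0$. Later papers on jump noise treat additive noise \cite{WZZ}, large deviations \cite{ZLZ}, the logarithmic equation \cite{ZZ}, and the energy-critical equation with linear Marcus noise \cite{LXYZ}. We know of no earlier well-posedness result for \eqref{eq:main} with superlinear $g$ and infinite $\nu$.

More is known for Gaussian noise, where the $L^2$ theory began with de Bouard and Debussche \cite{dBD}. Fan and Xu \cite{FX} and Zhang \cite{Zh} reached the defocusing mass-critical power for linear noise. For Stratonovich noise with coefficient $|u|^\alpha u$ the critical exponent is $\alpha=\frac2n$. Using the estimates of Brze\'zniak and Millet \cite{BM}, Hornung \cite{Ho} obtained local solutions for $\alpha\le\frac2n$, and global ones in part of the subcritical range. Sauerbrey and van Winden \cite{SvW} obtained global solutions for all $\alpha,\sigma<\frac2n$ and $H^1$ data. Fukuizumi, Killip and Vi\c{s}an \cite{FKV} proved global existence and scattering for small data in the critical case $n=1$, $\alpha=2$.

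We show that for jump noise $\alpha=\frac2n$ is always allowed, and we determine how much larger $\alpha$ may be. Our hypotheses are that, for some $\alpha$ and $K$,
\begin{gather}
|g(x)-g(y)|\le K(1+|x|^\alpha+|y|^\alpha)|x-y|,\qquad x,y\in\mathbb C,\label{A1}\\
\alpha\ge\tfrac2n,\qquad(n-2)\alpha\le2,\label{A2}\\
|\psi(\xi)|\le K(1+|\xi|)^\beta,\quad\xi\in\R^m,\qquad\text{where }\beta:=\tfrac4{n\alpha}\in(0,2].\label{A3}
\end{gather}
Coefficients of slower growth are covered by taking $\alpha=\frac2n$. Let $Q$ be the ground state of $\Delta Q+Q^{1+4/n}=Q$, write $\|\cdot\|_r$ for the norm of $L^r=L^r(\R^n)$, and put
\[
M_{\rm det}=|\lambda|^{-n/4}\|Q\|_2\quad\text{if }\sigma=\tfrac2n\text{ and }\lambda<0,\qquad M_{\rm det}=\infty\quad\text{otherwise}.
\]
Mild solutions are introduced in Definition \ref{def:sol}. The first main result is the following.

\begin{theorem}\label{th:main}
Let $0<\sigma\le\frac2n$, $r=2\sigma+2$, $p=\frac{4(\sigma+1)}{n\sigma}$, and assume \eqref{A1}--\eqref{A3}. Then there is $M_*\in(0,\infty]$ with the following properties.
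\begin{enumerate}
\item[(1)] For every $\mathcal F_0$-measurable $u_0$ with $\|u_0\|_2<M_*$ a.s., equation \eqref{eq:main} has a unique global mild solution. Almost surely, $\|u(t)\|_2=\|u_0\|_2$ for all $t\ge0$.
\item[(2)] For each $M<M_*$ there are $c,C>0$ such that, if $\|u_0\|_2\le M$ a.s., then
\begin{equation}\label{eq:exp}
\E\exp\Big(c\int_0^T\|u(t)\|_r^p\,\dd t\Big)\le Ce^T,\qquad T>0.
\end{equation}
Moreover, solutions $u,v$ with deterministic data of norm at most $M$ satisfy
\begin{equation}\label{eq:lip}
\PP\Big(\sup_{t\le T}\|u(t)-v(t)\|_2>\Lambda\|u_0-v_0\|_2\Big)\le Ce^T\Lambda^{-c},\qquad T>0,\ \Lambda\ge1.
\end{equation}
\end{enumerate}
One can take $M_*=M_{\rm det}$ if at least one of the following holds:
\[
{\rm(a)}\ \beta<1;\qquad{\rm(b)}\ \lim_{|\xi|\to\infty}\frac{\Im\psi(\xi)}{|\xi|^\beta}=0;\qquad{\rm(c)}\ \liminf_{|\xi|\to\infty}\frac{\Re\psi(\xi)}{|\xi|^\beta}>0.
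\]
\end{theorem}

Since $\psi(\xi)=o(|\xi|^2)$, both \eqref{A3} and (b) hold for every $L$ when $\alpha=\frac2n$. This case already contains the existence, uniqueness and conservation statements of \cite[Theorem 1.1]{BLZ}, with no condition on $g_j'g_k$ and no moment condition on $u_0$. For larger $\alpha$, condition (b) holds if $L$ is symmetric, and also if the noise is subcritical, that is, $\psi(\xi)=o(|\xi|^\beta)$. Condition (c) covers asymmetric noise of stable type. The value $M_{\rm det}$ cannot be increased in general, because $g=0$ is allowed.

The second result says that the conditions on $\alpha$ and $\psi$ are necessary, for each individual noise. We call \eqref{eq:main} \emph{Lipschitz well-posed near $0$} if there are $T,M>0$ such that every deterministic datum of norm at most $M$ has a unique mild solution on $[0,T]$, this solution preserves the $L^2$-norm, and the probability in \eqref{eq:lip} tends to $0$ as $\Lambda\to\infty$, uniformly over such data.

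\begin{theorem}\label{th:sharp}
Let $m=1$, $\nu\ne0$, $b,\lambda\in\R$, $0<\sigma\le\frac2n$ and $g(y)=|y|^\alpha y$ with $\alpha>0$. Then \eqref{eq:main} is Lipschitz well-posed near $0$ if and only if
\begin{equation}\label{eq:iff}
(n-2)\alpha\le2\qquad\text{and}\qquad\psi(\xi)=O\big(|\xi|^{\frac4{n\alpha}}\big)\ \text{ as }|\xi|\to\infty.
\end{equation}
If $L$ is symmetric, this is also equivalent to statements {\rm(1)} and {\rm(2)} of Theorem \ref{th:main} with $M_*=M_{\rm det}$.
\end{theorem}

For example, if $b=0$ and $\nu(\dd z)=|z|^{-1-s}\dd z$ on $B$ with $0<s<2$, the exact range is
\[
\alpha\le\min\Big\{\frac4{ns},\frac2{(n-2)^+}\Big\}.
\]
The first bound is the one suggested by scaling. The second is not, and it is present even for a Poisson process.

Condition (c) puts no restriction on the drift when $\beta=1$. This has the following consequence.

\begin{corollary}\label{cor}
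Let $n\le4$ and $\eps>0$, and let $L$ be the real L\'evy process with $b=0$ and $\nu(\dd z)=\eps z^{-2}\dd z$ on $B$. Then the focusing mass-critical equation
\[
\dd u=\ii\big[\Delta u+|u|^{4/n}u\big]\dd t-\ii|u|^{4/n}u\diamond\dd L
\]
has a unique global mild solution for every $u_0\in L^2(\R^n)$, and \eqref{eq:exp}, \eqref{eq:lip} hold for every $M<\infty$.
\end{corollary}

\begin{remark}
Two limitations should be kept in mind. First, if none of (a)--(c) holds, we treat only small data. Some such condition is needed when $\beta=1$, as the example $\lambda=0$, $\nu=0$, $b<0$, $g(y)=|y|^{4/n}y$ shows. We do not know whether one is needed when $1<\beta<2$. Second, Theorem \ref{th:sharp} concerns Lipschitz dependence. It does not rule out existence and uniqueness alone when \eqref{eq:iff} fails.
\end{remark}

The proof of Theorem \ref{th:main} rests on separating small and large jumps at a level which depends on the solution, namely a small multiple of $\|u(t-)\|_{2\alpha+2}^{-\alpha-1}$. The total intensity of the large jumps is then controlled by a Strichartz norm. This gives a contraction in $L^{\beta/2}(\Omega)$. It also lets us remove the large jumps by a change of measure of bounded cost, so that with a fixed positive probability the solution follows the deterministic flow. For Theorem \ref{th:sharp} we combine Lipschitz dependence with the symmetries of the equation to propagate regularity, which then limits what the noise can do.

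Several ingredients are borrowed. The truncation comes from \cite{dBD,BLZ}, and its use at a small level from \cite{Ho}. Comparison with Dodson's solutions is the method of \cite{FX,Zh}. Repeating an event of fixed probability with the help of mass conservation is how \cite{FKV} treats small data, and we split the difference of two cutoffs as they do. The change of measure is in the spirit of support theorems. Ill-posedness caused by a rapidly varying nonlinear phase is familiar from Christ, Colliander and Tao \cite{CCT}.

Section 2 contains the notation and the Strichartz estimates. In Section 3 we solve a truncated equation and construct local solutions. Theorem \ref{th:main} and Corollary \ref{cor} are proved in Section 4, and Theorem \ref{th:sharp} in Section 5.

\section{Notation and Strichartz estimates}

We work on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\PP)$ with the usual conditions. It carries an $(\mathcal F_t)$-Poisson random measure $N$ with intensity $\dd t\,\nu(\dd z)$, where $\int_B|z|^2\nu(\dd z)<\infty$, and $L(t)=bt+\int_0^t\int_Bz\,\tilde N(\dd s,\dd z)$. We put $S_t=e^{\ii t\Delta}$ and $F(y)=\lambda|y|^{2\sigma}y$. The value $h(0)$ plays no role, and we take it to be $0$.

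The Marcus map, which is the time-one map of $\dot y=-\ii z\cdot g(y)$, equals $\Phi(z,y)=e^{-\ii z\cdot h(|y|)}y$. Set
\begin{gather*}
G(z,y)=\Phi(z,y)-y,\qquad H(z,y)=G(z,y)+\ii z\cdot g(y),\\
D(y)=-\ii b\cdot g(y)+\int_BH(z,y)\nu(\dd z)=-\psi(h(|y|))y.
\end{gather*}
As in \cite{BLZ}, equation \eqref{eq:main} means
\[
\dd u=\big[\ii\Delta u-\ii F(u)+D(u)\big]\dd t+\int_BG(z,u(t-))\tilde N(\dd t,\dd z).
\]
Direct computation gives $|G(z,y)|\le2|y|$ and
\begin{equation}\label{eq:alg}
2\Re(\bar yG(z,y))=-|G(z,y)|^2,\qquad2\Re(\bar yD(y))=-\int_B|G(z,y)|^2\nu(\dd z).
\end{equation}
A pair $(p_1,r_1)\in[2,\infty]\times[2,\infty)$ is called admissible if $\frac2{p_1}=n(\frac12-\frac1{r_1})$.

\begin{definition}\label{def:sol}
Let $\tau$ be a bounded stopping time. A mild solution on $[0,\tau]$ is an adapted process $u$ with the following properties, almost surely. It is c\`adl\`ag in $L^2$, it belongs to $L^{p_1}(0,\tau;L^{r_1})$ for all admissible pairs,
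\begin{equation}\label{eq:int}
\int_0^\tau\Big(\|D(u(s))\|_{L^1+L^2}+\int_B\|G(z,u(s))\|_2^2\,\nu(\dd z)\Big)\dd s<\infty,
\end{equation}
and for all $t\le\tau$ we have, in $H^{-n}(\R^n)$,
\begin{equation}\label{eq:mild}
S_{-t}u(t)=u_0+\int_0^tS_{-s}(D-\ii F)(u(s))\,\dd s+\int_0^t\!\!\int_BS_{-s}G(z,u(s-))\tilde N(\dd s,\dd z).
\end{equation}
A global mild solution is one which is a mild solution on every $[0,T]$.
\end{definition}

By \eqref{eq:mild}, $u(s)=\Phi(z,u(s-))$ whenever $L$ jumps by $z$ at time $s$. We next recall the deterministic Strichartz estimates, see \cite[Theorem 2.3.3]{Ca} and \cite{KT}.

\begin{proposition}\label{pr:str}
For admissible pairs $(p_1,r_1)$ and $(p_2,r_2)$, the function $w(t)=S_t\phi+\int_0^tS_{t-s}f(s)\dd s$ satisfies
\[
\|w\|_{L^{p_1}(0,T;L^{r_1})}\le C\big(\|\phi\|_2+\|f\|_{L^{p_2'}(0,T;L^{r_2'})}\big),
\]
with $C$ independent of $T$. It is continuous in $L^2$ if the right-hand side is finite.
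\end{proposition}

We need the stochastic Strichartz estimate of \cite{BLZ} for low moments and after a change of measure. The same proof works, and we include it. We write $\langle\cM\rangle$ for the compensator of $\|\cM\|_2^2$.

\begin{proposition}\label{pr:sstr}
Let $\cM$ be a c\`adl\`ag locally square integrable $L^2$-valued martingale with $\cM(0)=0$. For every admissible pair $(p_1,r_1)$, every $0<q\le2$ and every bounded stopping time $\tau$,
\[
\E\sup_{t\le\tau}\|\cM(t)\|_2^q+\E\|S_\cdot\cM(\cdot)\|_{L^{p_1}(0,\tau;L^{r_1})}^q\le C\,\E\langle\cM\rangle_\tau^{q/2}.
\]
\end{proposition}

\begin{proof}
Let first $q=2$ and $\tau\le T$. We may assume that $\cM$ is stopped at $\tau$ and square integrable. Doob's inequality bounds the supremum, so let $p_1<\infty$. For a partition $(t_k)$ of $[0,T]$, the functions
\[
t\mapsto1_{[t_k,T]}(t)S_t\big(\cM(t_k)-\cM(t_{k-1})\big)
\]
are martingale differences in $L^{p_1}(0,T;L^{r_1})$, a space of martingale type $2$. By Proposition \ref{pr:str}, their sum has second moment at most $C\sum_k\E\|\cM(t_k)-\cM(t_{k-1})\|_2^2=C\E\langle\cM\rangle_\tau$. As the mesh tends to $0$, the sum converges in $L^2$ to $S_t\cM(t)$ for all but countably many $t$, and Fatou's lemma gives the claim. Since it holds for every bounded stopping time, Lenglart's inequality \cite{Le} yields the case $q<2$.
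\end{proof}

For $0<\ell\le1$ put
\[
b_\ell=b-\int_{|z|>\ell}z\,\nu(\dd z),\qquad I(\ell)=\int_B\big(1\wedge|z/\ell|^2\big)\nu(\dd z).
\]
Splitting the integral which defines $\psi$ at $|z|=\ell$, we find
\begin{equation}\label{eq:psi}
|\psi(\xi)-\ii b_\ell\cdot\xi|\le(2+\ell^2|\xi|^2)I(\ell).
\end{equation}

\begin{assumption}
From here to the end of Section 4, conditions \eqref{A1}--\eqref{A3} hold and $q=\beta/2\in(0,1]$.
\end{assumption}

Constants may depend on $n,m,\sigma,\lambda,g$ and the law of $L$, but not on the probability space. The next lemma is of a classical kind, compare \cite{Pr}.

\begin{lemma}\label{le:nu}
There is a bounded function $\kappa$ on $(0,1]$, with $\kappa(\eps)\to0$ as $\eps\to0$, such that for $\eps,\ell\in(0,1]$
\begin{gather*}
\nu(|z|>\ell)\le C\ell^{-\beta},\qquad|b_\ell|\le C\ell^{1-\beta},\\
\int_{|z|>\ell}|z|^q\nu(\dd z)\le C\ell^{q-\beta},\qquad\int_{|z|\le\eps\ell}|z|^2\nu(\dd z)\le\kappa(\eps)\ell^{2-\beta}.
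\end{gather*}
\end{lemma}

\begin{proof}
The mean of $1-\cos(z\cdot\xi)$ over $|\xi|\le1/\ell$ is at least $c(1\wedge|z/\ell|^2)$. Hence $I(\ell)\le C\ell^{-\beta}$ by \eqref{A3}, which gives the first bound. The second follows from \eqref{eq:psi} with $|\xi|=1/\ell$, and the third from the first by dyadic summation. In the last one take $\kappa(\eps)=C\eps^{2-\beta}$ if $\beta<2$, and $\kappa(\eps)=\int_{|z|\le\eps}|z|^2\nu(\dd z)$ if $\beta=2$.
\end{proof}

Besides the admissible pair $(p,r)$ of Theorem \ref{th:main} we use
\[
\rho=2\alpha+2,\qquad\gamma=(\alpha+1)\beta.
\]
We have $\frac2\gamma=n(\frac12-\frac1\rho)$, and $\gamma\ge2$ is equivalent to $(n-2)\alpha\le2$. So $(\gamma,\rho)$ is admissible. Let $E=L^2\cap L^\rho$ and $E'=L^2+L^{\rho'}$, and define
\begin{gather*}
\|u\|_{Z_t}=\|u\|_{L^p(0,t;L^r)}+\|u\|_{L^\gamma(0,t;E)},\qquad\|u\|_{Y_t}=\sup_{s\le t}\|u(s)\|_2+\|u\|_{Z_t},\\
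A_u(t)=\int_0^t\big(1+\|u(s)\|_r^p+\|u(s)\|_E^\gamma\big)\dd s.
\end{gather*}
The c\`adl\`ag functions $[0,t]\to L^2$ with finite $Y_t$-norm form a Banach space $Y_t$. Note that
\begin{equation}\label{eq:AZ}
A_u(t)\le t+\|u\|_{Z_t}\qquad\text{if }\|u\|_{Z_t}\le1.
\end{equation}
For $t\le1$, Propositions \ref{pr:str} and \ref{pr:sstr} bound the $Y_t$-norm, and in the former we may measure $f$ in $L^1(0,t;L^2)$, $L^{p'}(0,t;L^{r'})$ or $L^{\gamma'}(0,t;E')$.

\section{A truncated equation and local solutions}

We start with the nonlinear terms. Since $\sigma\le\frac2n$, we have $0<2\sigma\le p-2$. Therefore
\[
\|F(u)-F(v)\|_{r'}\le C(1+\|u\|_r+\|v\|_r)^{p-2}\|u-v\|_r.
\]
If $A_u+A_v$ increases by at most $\delta$ on an interval $J$ and $\vartheta$ is a bounded function of time, H\"older's inequality gives
\begin{equation}\label{eq:F}
\|\vartheta(F(u)-F(v))\|_{L^{p'}(J;L^{r'})}\le C\delta^{1-2/p}\|\vartheta(u-v)\|_{L^p(J;L^r)}.
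\end{equation}

\begin{lemma}\label{le:GH}
Let $f_1,f_2\in E$, $V=1+\|f_1\|_E+\|f_2\|_E$ and $z\in B$. Then
\begin{align*}
\|g(f_1)-g(f_2)\|_2&\le CV^\alpha\|f_1-f_2\|_E,\\
\|G(z,f_1)-G(z,f_2)\|_2&\le C|z|V^\alpha\|f_1-f_2\|_E,\\
\|H(z,f_1)-H(z,f_2)\|_{E'}&\le C|z|^2V^{2\alpha}\|f_1-f_2\|_E.
\end{align*}
\end{lemma}

\begin{proof}
Let $x,y\in\mathbb C$ and $W=1+|x|^\alpha+|y|^\alpha$. From \eqref{A1} and $g(0)=0$ we get $|h(|x|)|,|h(|y|)|\le KW$. The identity
\[
(h(|x|)-h(|y|))y=g(x)-g(y)-h(|x|)(x-y)
\]
then gives $|h(|x|)-h(|y|)|\,|y|\le2KW|x-y|$. Suppose that $\phi(0)=0$ and $|\phi'(s)|\le|s|^{k-1}$, where $k\in\{1,2\}$. By the mean value theorem,
\[
\big|\phi(z\cdot h(|x|))x-\phi(z\cdot h(|y|))y\big|\le C|z|^kW^k|x-y|.
\]
This applies to $G$ with $k=1$ and $\phi(s)=e^{-\ii s}-1$, and to $H$ with $k=2$ and $\phi(s)=e^{-\ii s}-1+\ii s$. We conclude by H\"older's inequality, since $\frac{\alpha+1}\rho=\frac12$ and $\frac{2\alpha+1}\rho=\frac1{\rho'}$.
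\end{proof}

Let $\mathcal X$ be the set of adapted processes with paths in $Y_1$. For $u\in\mathcal X$ and a predictable process $\vartheta$ with values in $[0,1]$, put
\[
\Psi(\vartheta,u)(t)=\int_0^t\vartheta(s)S_{t-s}(D-\ii F)(u(s))\,\dd s+S_t\int_0^t\!\!\int_B\vartheta(s)S_{-s}G(z,u(s-))\tilde N(\dd s,\dd z).
\]
The following is the main estimate of this section.

\begin{proposition}\label{pr:key}
Every $u\in\mathcal X$ satisfies \eqref{eq:int} with $\tau=1$, and $D(u)\in L^1(0,1;L^2)+L^{\gamma'}(0,1;E')$ a.s. The process $\Psi(\vartheta,u)$ belongs to $\mathcal X$, and a.s. to $L^{p_1}(0,1;L^{r_1})$ for all admissible pairs.

Moreover, there is $\delta\in(0,1)$ with the following property. If $u,v\in\mathcal X$, and $\vartheta(s)=0$ whenever $A_u(s)+A_v(s)>\delta$, then
\begin{equation}\label{eq:key}
\E\|\Psi(\vartheta,u)-\Psi(\vartheta,v)\|_{Y_1}^q\le\tfrac1{10}\,\E\|\vartheta(u-v)\|_{Z_1}^q.
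\end{equation}
\end{proposition}

\begin{proof}
For $\eps\in(0,1]$ define the predictable processes
\[
V(s)=1+\|u(s-)\|_E+\|v(s-)\|_E,\qquad\ell(s)=\eps V(s)^{-\alpha-1}.
\]
Then $V\in L^\gamma(0,1)$ a.s. The predictable set $\{V=\infty\}$ is Lebesgue null, so it a.s. contains no jump time and can be ignored. By Lemma \ref{le:nu}, with $\ell=\ell(s)$ and $V=V(s)$,
\begin{equation}\label{eq:ell}
\begin{aligned}
\nu(|z|>\ell)&\le C_\eps V^\gamma,&|b_\ell|&\le C_\eps V^{\gamma-\alpha-1},\\
\int_{|z|>\ell}|z|^q\nu(\dd z)&\le C_\eps V^{\gamma-(\alpha+1)q},\qquad&\int_{|z|\le\ell}|z|^2\nu(\dd z)&\le\kappa(\eps)V^{\gamma-2\alpha-2}.
\end{aligned}
\end{equation}
The definition of $D$ can be rewritten as
\begin{equation}\label{eq:D}
D(u)=\int_{|z|\le\ell}H(z,u)\nu(\dd z)-\ii b_\ell\cdot g(u)+\int_{|z|>\ell}G(z,u)\nu(\dd z).
\end{equation}
By Lemma \ref{le:GH} with $f_2=0$, the first term has $E'$-norm at most $CV^{\gamma-1}$. The other two have $L^2$-norm at most $C_\eps(1+\|u\|_2)V^\gamma$. Similarly $\int_B\|G(z,u)\|_2^2\nu(\dd z)\le C_\eps(1+\|u\|_2^2)V^\gamma$. The first assertions follow from these bounds, \eqref{eq:F} and Propositions \ref{pr:str} and \ref{pr:sstr}, after localization.

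We turn to \eqref{eq:key}. Put $w(s)=\vartheta(s)\|u(s-)-v(s-)\|_E$, and note that $\int_{\{\vartheta\ne0\}}V^\gamma\dd s\le C\delta\le C$. The last term of \eqref{eq:D} cancels the compensator of the jumps with $|z|>\ell(s)$. Hence
\[
\Psi(\vartheta,u)-\Psi(\vartheta,v)=\Psi_1+\dots+\Psi_5,
\]
where $\Psi_1$ comes from $F$, the terms $\Psi_2$ and $\Psi_3$ come from the first two terms of \eqref{eq:D}, $\Psi_4$ is the integral over $|z|\le\ell(s)$ against $\tilde N$, and $\Psi_5$ is the integral over $|z|>\ell(s)$ against $N$.

We use \eqref{eq:F}, \eqref{eq:ell}, Lemma \ref{le:GH} and H\"older's inequality in time. Proposition \ref{pr:str} gives, pathwise,
\begin{align*}
\|\Psi_1\|_{Y_1}&\le C\delta^{1-2/p}\|\vartheta(u-v)\|_{Z_1},\\
\|\Psi_2\|_{Y_1}&\le C\kappa(\eps)\|V^{\gamma-2}w\|_{L^{\gamma'}}\le C\kappa(\eps)\|w\|_{L^\gamma},\\
\|\Psi_3\|_{Y_1}&\le C_\eps\|V^{\gamma-1}w\|_{L^1}\le C_\eps\delta^{1-1/\gamma}\|w\|_{L^\gamma}.
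\end{align*}
Proposition \ref{pr:sstr} gives
\[
\E\|\Psi_4\|_{Y_1}^q\le C\,\E\Big(\kappa(\eps)\int_0^1V^{\gamma-2}w^2\dd s\Big)^{q/2}\le C\kappa(\eps)^{q/2}\,\E\|w\|_{L^\gamma}^q.
\]
Finally, $\Psi_5$ is a finite sum of free waves, each starting at a jump time. Since $q\le1$, the $q$-th power of the norm is subadditive, and so
\begin{align*}
\E\|\Psi_5\|_{Y_1}^q&\le C\,\E\int_0^1\!\!\int_{|z|>\ell(s)}(|z|V^\alpha w)^q\,N(\dd s,\dd z)\\
&\le C_\eps\E\int_0^1V^{\gamma-q}w^q\dd s\le C_\eps\delta^{1-q/\gamma}\,\E\|w\|_{L^\gamma}^q.
\end{align*}
We have $\|w\|_{L^\gamma}\le\|\vartheta(u-v)\|_{Z_1}$. It remains to choose first $\eps$ and then $\delta$ small.
\end{proof}

This $\delta$ is fixed from now on.

\begin{proposition}\label{pr:mass}
Every mild solution on $[0,\tau]$ satisfies $\|u(t)\|_2=\|u_0\|_2$ for all $t\le\tau$, a.s.
\end{proposition}

\begin{proof}
Let $J_k=e^{\Delta/k}$. By \eqref{eq:mild}, $J_kS_{-t}u(t)$ is an $L^2$-valued semimartingale. With $G=G(z,u(s-))$, It\^o's formula reads
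\begin{align*}
\|J_ku(t)\|_2^2-\|J_ku_0\|_2^2={}&2\int_0^t\Re\langle J_k^2u,(D-\ii F)(u)\rangle\dd s\\
&+2\int_0^t\!\!\int_B\Re\langle J_k^2u(s-),G\rangle\tilde N(\dd s,\dd z)+\int_0^t\!\!\int_B\|J_kG\|_2^2\,N(\dd s,\dd z).
\end{align*}
The $J_k$ are contractions which converge strongly to the identity on $L^2$, $L^r$ and $E$. By \eqref{eq:F} and Proposition \ref{pr:key}, $(D-\ii F)(u)$ lies in $L^1_tL^2+L^{p'}_tL^{r'}+L^{\gamma'}_tE'$. So we can let $k\to\infty$ by dominated convergence, using \eqref{eq:int} for the last two integrals. In view of \eqref{eq:alg} and $\Re(\bar y\,\ii F(y))=0$, the right-hand side tends in probability to
\[
\int_0^t\!\!\int_B\|G\|_2^2\,\big(-\nu(\dd z)\dd s-\tilde N(\dd s,\dd z)+N(\dd s,\dd z)\big)=0.\qedhere
\]
\end{proof}

We shall often restart the equation at a bounded stopping time $\tau$. This is possible because the shift of $N$ by $\tau$ is a Poisson random measure for $(\mathcal F_{\tau+t})_{t\ge0}$ with the same intensity.

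\begin{proposition}\label{pr:uniq}
Let $u,v$ be mild solutions on $[0,\tau]$ with data in $L^\infty(\Omega;L^2)$, and let $s_k=\tau\wedge\inf\{t\le\tau:A_u(t)+A_v(t)\ge k\delta\}$. There is a constant $C_1>1$ such that
\[
\E\|u-v\|_{Y_{s_k}}^q\le C_1^k\,\E\|u_0-v_0\|_2^q,\qquad k\ge0.
\]
In particular, $u=v$ on $[0,\tau]$ if $u_0=v_0$.
\end{proposition}

\begin{proof}
We have $s_1\le1$. Continue $u$ and $v$ by the free flow after $s_1$, and apply \eqref{eq:key} with $\vartheta=1_{[0,s_1]}$. This gives
\[
\E\|u-v\|_{Y_{s_1}}^q\le C\,\E\|u_0-v_0\|_2^q+\tfrac1{10}\E\|u-v\|_{Z_{s_1}}^q.
\]
The last term is finite by the definition of $s_1$, so it can be absorbed. Now restart at $s_1,s_2,\dots$ and add the estimates. Uniqueness follows because a.s. $s_k=\tau$ for large $k$.
\end{proof}

\begin{proposition}\label{pr:loc}
Let $u_0\in L^\infty(\Omega,\mathcal F_0;L^2)$. There are a process $u$ and stopping times $\tau_a\le a$, $a>0$, such that $u$ is a mild solution on each $[0,\tau_a]$ and $A_u(\tau_a)=a$.
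\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\theta(x)=\min\{1,(2-x)^+\}$ and
\[
\vartheta_u(s)=1_{[0,\delta/4]}(s)\,\theta\big(8\|u\|_{Z_s}/\delta\big).
\]
We solve the truncated equation
\begin{equation}\label{eq:trunc}
u=S_\cdot u_0+\Psi(\vartheta_u,u)
\end{equation}
in the space $\{u\in\mathcal X:\E\|u\|_{Y_1}^q<\infty\}$, which is complete for the metric $\E\|u-v\|_{Y_1}^q$. If $\vartheta_u(s)\ne0$, then $\|u\|_{Z_s}\le\delta/4$, and so $A_u(s)\le\delta/2$ by \eqref{eq:AZ}. With $\vartheta=\vartheta_u\wedge\vartheta_v$ we have
\[
\Psi(\vartheta_u,u)-\Psi(\vartheta_v,v)=\big[\Psi(\vartheta,u)-\Psi(\vartheta,v)\big]+\Psi(\vartheta_u-\vartheta,u)-\Psi(\vartheta_v-\vartheta,v).
\]
Estimate \eqref{eq:key} applies to the three terms, with the pairs $(u,v)$, $(u,0)$ and $(v,0)$. Also
\[
\|(\vartheta_u-\vartheta)u\|_{Z_1}\le\frac8\delta\|u-v\|_{Z_1}\cdot\frac\delta4=2\|u-v\|_{Z_1},
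\]
and likewise for $v$. Hence the right-hand side of \eqref{eq:trunc} is a contraction with constant $\frac5{10}$. It maps $0$ to $S_\cdot u_0$, so it preserves the space and has a fixed point $u$. This is a mild solution of \eqref{eq:main} up to
\[
t_1=\tfrac\delta4\wedge\inf\{s:\|u\|_{Z_s}\ge\delta/8\},
\]
and $A_u(t_1)\ge\delta_0:=(\delta/16)^{\max\{p,\gamma\}}$.

\emph{Step 2.} By Proposition \ref{pr:mass}, $u(t_1)$ is again bounded in $L^2$. Restarting repeatedly, we obtain a mild solution up to stopping times $t_k\le k$ with $A_u(t_k)\ge k\delta_0$. The function $A_u$ is continuous, strictly increasing and satisfies $A_u(t)\ge t$. We let $\tau_a$ be the time at which it equals $a$.
\end{proof}

\section{Existence and uniqueness of global solutions}

We have to show that $\tau_a\to\infty$ as $a\to\infty$. We use the following deterministic result. For every $M<M_{\rm det}$ there is $R_0<\infty$ such that, if $\|v_0\|_2\le M$, the equation
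\begin{equation}\label{eq:det}
v(t)=S_tv_0-\ii\int_0^tS_{t-s}F(v(s))\dd s\quad\text{has a solution with}\quad\|v\|_{Y_1}\le R_0.
\end{equation}
For $\sigma<\frac2n$ this is due to Tsutsumi \cite{Ts}. For $\sigma=\frac2n$ it is Dodson's theorem \cite{D1,D2,D3,D4}. That theorem is proved by the induction on mass of \cite{TVZ} and bounds $\|v\|_{L^p(\R;L^r)}$ in terms of $M$ alone. The bound in $Y_1$ then follows from Proposition \ref{pr:str}.

\begin{lemma}\label{le:stab}
For $M<M_{\rm det}$ there are $R\ge1$ and $\eta>0$ with the following property. Let $t\le1$ and $\|u_0\|_2\le M$, and let $u\in Y_t$ satisfy
\[
u=S_\cdot u_0-\ii\int_0^\cdot S_{\cdot-s}F(u(s))\dd s+e,\qquad\|e\|_{Z_t}\le\eta.
\]
Then $A_u(t)<R$.
\end{lemma}

\begin{proof}
Let $v$ solve \eqref{eq:det} with $v_0=u_0$. If $t'\le t$ and $\|u-v\|_{Z_{t'}}\le1$, then $A_u(t')+A_v(t')<R$ for some $R=R(R_0)$. Divide $[0,t']$ into $k$ intervals $[t_{j-1},t_j]$, on each of which $A_u+A_v$ increases by at most $R/k$. For $k=k(R)$ large, \eqref{eq:F} shows that $x_j=\|u-v\|_{Z_{t_j}}$ satisfies $x_j\le\eta+\frac12\sum_{i\le j}x_i$. Hence $x_j\le2^j\eta$. With $\eta=2^{-k-1}$ we get $\|u-v\|_{Z_{t'}}\le\frac12$. By continuity we may therefore take $t'=t$.
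\end{proof}

Removing the large jumps creates a drift. The next lemma changes $\nu$ so that this drift is harmless. It is the only place where (a)--(c) are used.

\begin{lemma}\label{le:tilt}
Assume {\rm(a)}, {\rm(b)} or {\rm(c)}. There are $a\in(0,1]$ and a Borel function $(\ell,z)\mapsto\varphi_\ell(z)\in[0,2]$ on $(0,1]\times B$, equal to $1$ for $|z|\le a\ell$ and to $0$ for $|z|>\ell$, such that
\[
b_\ell^*:=b+\int_B(\varphi_\ell(z)-1)z\,\nu(\dd z)
\]
satisfies $|b^*_\ell|\le C\ell^{1-\beta}$. If $\beta\ge1$, then moreover $b^*_\ell=o(\ell^{1-\beta})$ as $\ell\to0$.
\end{lemma}

\begin{proof}
If $\beta<1$, take $\varphi_\ell=1_{\{|z|\le\ell\}}$. Then $b^*_\ell=b_\ell$, and Lemma \ref{le:nu} applies.

In case (b) take $\varphi_\ell(z)=\phi(z/\ell)$, where $\phi:\R^m\to[0,1]$ is smooth, even, supported in the unit ball and equal to $1$ for $|z|\le\frac12$. Since $z\phi(z)$ is odd, $z\phi(z)=\int\sin(z\cdot\xi)k(\xi)\dd\xi$ for a Schwartz function $k:\R^m\to\R^m$. Differentiating at $0$ gives $z=\int(z\cdot\xi)k(\xi)\dd\xi$. Consequently
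\[
b^*_\ell=\ell\int_{\R^m}\Im\psi(\xi/\ell)\,k(\xi)\,\dd\xi.
\]
Both claims follow from \eqref{A3}, (b) and dominated convergence.

There remains case (c) with $\beta\ge1$. Here $\beta<2$, because $\psi(\xi)=o(|\xi|^2)$. For a unit vector $\omega$, for $\ell\le1$ and for large $s$,
\[
cs^\beta\ell^{-\beta}\le\Re\psi(s\omega/\ell)\le\frac{s^2}{\ell^2}\int_{|z|\le\ell}(z\cdot\omega)^2\nu(\dd z)+C\ell^{-\beta}.
\]
Fixing $s$ large, we see that the integral is at least $2c_0\ell^{2-\beta}$ for some $c_0>0$. Choose $a_0\in(0,1)$ with $\kappa(a_0)\le c_0$. Then
\[
\int_{a_0\ell<|z|\le\ell}\frac{(z\cdot\omega)^2}{|z|}\nu(\dd z)\ge c_0\ell^{1-\beta}.
\]
We add these inequalities for $\ell,a_0\ell,\dots,a_0^{j-1}\ell$ and put $a=a_0^j$. As $\beta\ge1$, the symmetric matrix
\[
\Sigma_\ell=\int_{a\ell<|z|\le\ell}\frac{zz^{\top}}{|z|}\nu(\dd z)
\]
has all its eigenvalues at least $jc_0\ell^{1-\beta}$. For a large fixed $j$, Lemma \ref{le:nu} shows that $\zeta_\ell=-\Sigma_\ell^{-1}b_\ell$ has length at most $1$. Set $\varphi_\ell(z)=1+\zeta_\ell\cdot z/|z|$ for $a\ell<|z|\le\ell$. Then $b^*_\ell=b_\ell+\Sigma_\ell\zeta_\ell=0$.
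\end{proof}

\begin{proposition}\label{pr:step}
There is $M_*>0$, equal to $M_{\rm det}$ under {\rm(a)}, {\rm(b)} or {\rm(c)}, with the following property. For each $M<M_*$ there are $R,T_*,c_*>0$ such that the solution of Proposition \ref{pr:loc} satisfies
\[
\PP(\tau_R>T_*)\ge c_*\qquad\text{whenever }\|u_0\|_2\le M\text{ a.s.}
\]
\end{proposition}

\begin{proof}
\emph{Step 1: small data.} Apply Proposition \ref{pr:uniq} with $v=0$ and $\tau=\tau_\delta$. Then $A_u(s_1)+s_1=\delta$ and $\E\|u\|_{Z_{s_1}}^q\le C_1M^q$. If $s_1\le\delta/4$, then $\|u\|_{Z_{s_1}}\ge\delta/2$ by \eqref{eq:AZ}. Hence $\PP(\tau_\delta>\delta/4)\ge\frac12$ for all small $M$.

\emph{Step 2: a change of measure.} Now assume (a), (b) or (c), and let $M<M_{\rm det}$. Take $R$ and $\eta$ from Lemma \ref{le:stab}. With $\eps,T_*\in(0,1]$ to be chosen, put
\[
\tau=\tau_R\wedge T_*,\qquad V(s)=1+\|u(s-)\|_E,\qquad\ell(s)=\eps V(s)^{-\alpha-1}.
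\]
Then $\int_0^\tau V^\gamma\dd s\le CR$. Let $\varphi(s,z)=\varphi_{\ell(s)}(z)$ if $s\le\tau$ and $V(s)<\infty$, and $\varphi(s,z)=1$ otherwise. This function is predictable, $|\varphi-1|\le1$, and
\[
\int_0^\infty\!\!\int_B|\varphi-1|\,\nu(\dd z)\dd s\le\int_0^\tau\nu(|z|>a\ell(s))\dd s\le C\eps^{-\beta}R=:K_\eps.
\]
Let $\mathcal E[\varphi]$ be the stochastic exponential of $\int_0^\cdot\int_B(\varphi-1)\tilde N(\dd s,\dd z)$, that is,
\[
\mathcal E[\varphi]_t=\exp\Big(-\int_0^t\!\!\int_B(\varphi-1)\nu(\dd z)\dd s\Big)\prod_{(s,z):\,s\le t}\varphi(s,z),
\]
where the product runs over the atoms of $N$. It is a nonnegative local martingale, and so is $\mathcal E[\varphi^2]$. Since
\[
\mathcal E[\varphi]_t^2=\mathcal E[\varphi^2]_t\exp\Big(\int_0^t\!\!\int_B(\varphi-1)^2\nu(\dd z)\dd s\Big),
\]
$\mathcal E[\varphi]$ is a martingale with second moment at most $e^{K_\eps}$. Thus $\dd\QQ=\mathcal E[\varphi]_1\dd\PP$ defines a probability measure, and by the Cauchy--Schwarz inequality
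\begin{equation}\label{eq:cost}
\PP(\Gamma)\ge e^{-K_\eps}\QQ(\Gamma)^2,\qquad\Gamma\in\mathcal F.
\end{equation}

Let $\cM$ be the stochastic integral in \eqref{eq:mild}, stopped at $\tau$. We apply Girsanov's theorem \cite[Theorems III.3.11 and III.3.17]{JS}. Under $\QQ$ the compensator of $N$ is $\varphi\,\nu(\dd z)\dd s$, and
\[
\cM^*(t)=\cM(t)-\int_0^t\!\!\int_B(\varphi-1)S_{-s}G(z,u(s))\nu(\dd z)\dd s
\]
is a local martingale with the same quadratic variation as $\cM$. Its jumps are bounded by $2M$. By Lemma \ref{le:GH} and \eqref{eq:ell}, its bracket under $\QQ$ satisfies
\begin{equation}\label{eq:br}
\langle\cM^*\rangle_\tau=\int_0^\tau\!\!\int_B\|G(z,u)\|_2^2\,\varphi\,\nu(\dd z)\dd s\le C\kappa(\eps)R.
\end{equation}

\emph{Step 3: the noise is small under $\QQ$.} Since $G=H-\ii z\cdot g$, we have
\[
D+\int_B(\varphi_\ell-1)G\,\nu(\dd z)=\int_B\varphi_\ell H\,\nu(\dd z)-\ii b^*_\ell\cdot g.
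\]
So on $[0,\tau]$ the solution has the form in Lemma \ref{le:stab}, with $e=e_1+e_2+e_3$, $e_1(t)=S_t\cM^*(t)$ and
\[
e_2(t)=\int_0^tS_{t-s}\int_B\varphi H(z,u)\nu(\dd z)\dd s,\qquad e_3(t)=-\ii\int_0^tS_{t-s}\,b^*_{\ell(s)}\cdot g(u)\,\dd s.
\]
Proposition \ref{pr:sstr} and \eqref{eq:br} give $\E^{\QQ}\|e_1\|_{Z_\tau}^2\le C\kappa(\eps)R$. As in the proof of Proposition \ref{pr:key},
\[
\|e_2\|_{Z_\tau}\le C\kappa(\eps)R^{1/\gamma'},\qquad\|e_3\|_{Z_\tau}\le C\int_0^\tau|b^*_{\ell(s)}|V^{\alpha+1}\dd s.
\]
Choose $\eps$ so small that $\QQ(\|e_1+e_2\|_{Z_\tau}\le\eta/2)\ge\frac12$ for every $T_*\le1$.

If $\beta<1$, then $\|e_3\|_{Z_\tau}\le C\eps^{1-\beta}R$, which is at most $\eta/2$ after decreasing $\eps$. If $\beta\ge1$, then for each $\eta'>0$ we have $|b^*_\ell|\le\eta'\ell^{1-\beta}+C_{\eta'}\ell$ on $(0,1]$. Therefore
\[
\|e_3\|_{Z_\tau}\le C\eta'\eps^{1-\beta}R+C_{\eta'}T_*,
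\]
which is at most $\eta/2$ if we choose first $\eta'$ and then $T_*$ small.

In both cases $\QQ(\|e\|_{Z_\tau}\le\eta)\ge\frac12$. On this event $A_u(\tau)<R$ by Lemma \ref{le:stab}, which means that $\tau_R>T_*$. By \eqref{eq:cost} we may take $c_*=e^{-K_\eps}/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let first $\|u_0\|_2\le M<M_*$ a.s., and put $\tau_0=0$. By Proposition \ref{pr:mass}, $\|u(\tau_{kR})\|_2\le M$. We apply Proposition \ref{pr:step} to the equation restarted at $\tau_{kR}$, under $\PP(\,\cdot\,|\Gamma)$ for an arbitrary $\Gamma\in\mathcal F_{\tau_{kR}}$ of positive probability. This gives
\[
\PP\big(\tau_{(k+1)R}-\tau_{kR}>T_*\,\big|\,\mathcal F_{\tau_{kR}}\big)\ge c_*.
\]
Hence $\E e^{-\tau_{kR}}\le e^{-c_1k}$, where $e^{-c_1}=1-c_*(1-e^{-T_*})<1$. So $\tau_{kR}\to\infty$ a.s., and $u$ is global. Moreover,
\begin{equation}\label{eq:tail}
\PP(A_u(T)\ge kR)=\PP(\tau_{kR}\le T)\le e^{T-c_1k},
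\end{equation}
which implies \eqref{eq:exp}. Uniqueness and conservation of the norm are Propositions \ref{pr:uniq} and \ref{pr:mass}.

By Proposition \ref{pr:uniq} with $\tau=T$ and by \eqref{eq:tail}, the probability in \eqref{eq:lip} is at most
\[
C_1^k\Lambda^{-q}+\PP(A_u(T)+A_v(T)>k\delta)\le C_1^k\Lambda^{-q}+Ce^{T-ck}
\]
for every $k\ge0$. The choice $k=\lfloor q\log\Lambda/(2\log C_1)\rfloor$ proves \eqref{eq:lip}.

Finally, if $u$ is a solution and $\Gamma\in\mathcal F_0$, then $1_\Gamma u$ is a solution with datum $1_\Gamma u_0$. Statement (1) for general data follows by partitioning $\Omega$ into countably many sets in $\mathcal F_0$, on each of which $\|u_0\|_2$ is bounded by some $M<M_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We move the focusing term into the noise. The equation is then \eqref{eq:main} with $\lambda=0$, $b=-1$ and $g(y)=|y|^{4/n}y$. Here $\alpha=\frac4n$ and $\beta=1$, and \eqref{A2} holds because $n\le4$. We have $\Im\psi(\xi)=-\xi$ and $\Re\psi(\xi)\sim\pi\eps|\xi|$ as $|\xi|\to\infty$. So \eqref{A3} and (c) hold, and $M_{\rm det}=\infty$.
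\end{proof}

\section{Necessity of the conditions on the noise}

In this section $m=1$, $\nu\ne0$, $g(y)=|y|^\alpha y$ and $\beta=\frac4{n\alpha}$. Conditions \eqref{A2} and \eqref{A3} are no longer assumed. We need two lemmas.

\begin{lemma}\label{le:reg}
Suppose that \eqref{eq:main} is Lipschitz well-posed near $0$, with constants $T$ and $M$. For each $\eta>0$ there is $\Lambda$ such that, for every deterministic $u_0$ with $\|u_0\|_2\le M$, each of the inequalities
\[
\sup_{t\le T}\|\nabla u(t)\|_2\le\Lambda\|\nabla u_0\|_2,\qquad\sup_{t\le T}\|(x+2\ii t\nabla)u(t)\|_2\le\Lambda\|xu_0\|_2
\]
holds with probability at least $1-\eta$, provided that its right-hand side is finite.
\end{lemma}

\begin{proof}
The maps $F$, $D$ and $G(z,\cdot)$ act pointwise and commute with multiplication by numbers of modulus one. So they commute with translations, and with the Galilean transformations
\[
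S_te^{\ii\xi\cdot x}S_{-t}f=e^{\ii\xi\cdot x-\ii t|\xi|^2}f(\cdot-2t\xi).
\]
By \eqref{eq:mild} and uniqueness, the solutions with data $u_0(\cdot+\xi)$ and $e^{\ii\xi\cdot x}u_0$ are $u(t,\cdot+\xi)$ and $S_te^{\ii\xi\cdot x}S_{-t}u(t)$.

Let $\xi_k$ be $1/k$ times the $j$-th coordinate vector. For a suitable $\Lambda=\Lambda(\eta)$, each of the events
\[
\sup_{t\le T}k\|u(t,\cdot+\xi_k)-u(t)\|_2\le\Lambda\|\partial_ju_0\|_2,\qquad k\ge1,
\]
has probability at least $1-\eta/n$. With at least this probability infinitely many of them occur, and then $\sup_t\|\partial_ju(t)\|_2\le\Lambda\|\partial_ju_0\|_2$ by weak compactness. Intersecting over $j$ proves the first claim.

The same argument applies to the events $\sup_tk\|(e^{\ii\xi_k\cdot x}-1)S_{-t}u(t)\|_2\le\Lambda\|x_ju_0\|_2$. By Fatou's lemma it bounds $\|xS_{-t}u(t)\|_2$, which equals $\|(x+2\ii t\nabla)u(t)\|_2$.
\end{proof}

By lower semicontinuity, the same bounds hold for the left limits $u(t-)$.

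\begin{lemma}\label{le:jump}
Let $z\in\R$ and $a>0$. If $f$ and $\tilde f=e^{-\ii z|f|^\alpha}f$ both belong to $H^1(\R^n)$, then
\[
\alpha|z|a^\alpha\|\nabla(|f|-a)^+\|_2\le\|\nabla f\|_2+\|\nabla\tilde f\|_2.
\]
\end{lemma}

\begin{proof}
The map $y\mapsto e^{-\ii z|y|^\alpha}y$ is $C^1$, and $f$ is locally absolutely continuous on almost every line parallel to an axis. So the chain rule gives, a.e. on $\{f\neq0\}$,
\[
\nabla\tilde f=e^{-\ii z|f|^\alpha}\big(\nabla f-\ii\alpha z|f|^{\alpha-1}f\,\nabla|f|\big).
\]
Hence $\alpha|z||f|^\alpha\big|\nabla|f|\big|\le|\nabla f|+|\nabla\tilde f|$ there. Take the $L^2$-norm over $\{|f|>a\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
If \eqref{eq:iff} holds, Theorem \ref{th:main} applies with $\max\{\alpha,\frac2n\}$ in place of $\alpha$, and (b) holds if $L$ is symmetric. It remains to derive \eqref{eq:iff} from Lipschitz well-posedness near $0$. There is nothing to prove if $\alpha\le\frac2n$, so let $\beta<2$.

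\emph{Step 1: the L\'evy measure.} Fix $\phi\in C_c^\infty(\R^n)$ with $\|\phi\|_2=M$. For large $\mu$, let $u$ be the solution with datum $\mu^{n/2}\phi(\mu x)$, and put
\[
U(t,x)=\mu^{-n/2}u(t,x/\mu),\qquad\ell=\mu^{-n\alpha/2}.
\]
Then $\ell^\beta=\mu^{-2}$. By Lemma \ref{le:reg} there is $C_0$, independent of $\mu$, such that with probability at least $\frac12$
\begin{equation}\label{eq:K}
U(t)\in\cK:=\{f:\|f\|_2=M,\ \|\nabla f\|_2+\|xf\|_2\le C_0\}\qquad\text{for all }t\le\ell^\beta.
\end{equation}
The set $\cK$ is compact in $L^2$. Fix $R$ such that $\int_{|x|>R}|f|^2\dd x\le M^2/4$ for $f\in\cK$. For a small fixed $a>0$ and every $f\in\cK$, the function $(|f|-a)^+$ has $L^2$-norm at least $M/2$. It vanishes outside a set of measure at most $M^2/a^2$. By the Faber--Krahn inequality, $\|\nabla(|f|-a)^+\|_2\ge c>0$ on $\cK$.

A jump of $L$ of size $z$ multiplies $U$ by $e^{-\ii z|U|^\alpha/\ell}$. By Lemma \ref{le:jump}, on the event \eqref{eq:K} all jumps before time $\ell^\beta$ satisfy $|z|\le C\ell$. Therefore
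\[
\exp\big(-\ell^\beta\nu(|z|>C\ell)\big)\ge\tfrac12
\]
for all small $\ell$. So $\nu(|z|>\ell)\le C\ell^{-\beta}$, and since $\beta<2$, dyadic summation gives
\begin{equation}\label{eq:I}
I(\ell)\le C\ell^{-\beta},\qquad0<\ell\le1.
\end{equation}

\emph{Step 2: the drift.} We shall show that $|b_\ell|\le C\ell^{1-\beta}$. For this we construct a bounded functional which is strictly monotone along the phase rotation on $\cK$.

For $y_1,y_2\in\mathbb C$ write $s_i=|y_i|$, and put $\chi_0(s_1,s_2)=|s_1-s_2|/\max\{s_1,s_2\}\in[0,1]$, with $\chi_0(0,0)=0$. We have
\begin{gather*}
2\chi_0s_1s_2=|s_1^2-s_2^2|-(s_1-s_2)^2,\\
0\le2\big(s_1s_2-\Re(y_1\bar y_2)\big)=|y_1-y_2|^2-(s_1-s_2)^2.
\end{gather*}
It follows that
\begin{equation}\label{eq:chi}
2\chi_0\Re(y_1\bar y_2)\ge|s_1^2-s_2^2|-|y_1-y_2|^2.
\end{equation}
For an integer $k$, let $f^\sharp$ be the translate of $f$ by $2R/k$ in the first coordinate. For $f\in\cK$, the function $|f|^2$ differs from its translate by $2R$ by at least $M^2/2$ in $L^1$. Hence
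\[
\big\||f|^2-|f^\sharp|^2\big\|_1\ge\frac{M^2}{2k},\qquad\text{whereas}\qquad\|f-f^\sharp\|_2^2\le\frac{4R^2C_0^2}{k^2}.
\]
Fix $k$ large. By \eqref{eq:chi} there is $c>0$ with $\int\chi_0(|f|,|f^\sharp|)\Re(f\overline{f^\sharp})\dd x\ge2c$ on $\cK$.

On the open set $\{s_1,s_2>0,\ s_1\ne s_2\}$, choose smooth compactly supported functions $0\le\chi_j\uparrow\chi_0$, $j\geq1$. The functionals $\int(\chi_0-\chi_j)(|f|,|f^\sharp|)|f||f^\sharp|\dd x$ are continuous on $L^2$ and decrease to $0$. By Dini's theorem they do so uniformly on $\cK$. For a large $j$, the smooth compactly supported function $\chi=\chi_j/(s_1^\alpha-s_2^\alpha)$ therefore satisfies
\begin{equation}\label{eq:mono}
\int\chi(|f|,|f^\sharp|)\big(|f|^\alpha-|f^\sharp|^\alpha\big)\Re(f\overline{f^\sharp})\,\dd x\ge c,\qquad f\in\cK.
\end{equation}
Put $\Theta(y_1,y_2)=\chi(s_1,s_2)\Im(y_1\bar y_2)$. This function is smooth, has compact support in $(\mathbb C\setminus\{0\})^2$, and does not depend on $\mu$.

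Let $\tau=\ell^\beta\wedge\inf\{t:U(t)\notin\cK\}$. Then $\E\tau\ge\ell^\beta/2$ by \eqref{eq:K}. By \eqref{eq:mild}, $U$ is a semimartingale in $H^{-n-2}$, with
\[
\dd U=\big[\ii\mu^2\Delta U-\ii\mu^{n\sigma}F(U)-\psi(|U|^\alpha/\ell)U\big]\dd t+\int_BG(z/\ell,U(t-))\tilde N(\dd t,\dd z).
\]
We apply It\^o's formula to $\int\Theta(J_jU,J_jU^\sharp)\dd x$, where $J_j=e^{\Delta/j}$. We stop at $\tau$, or earlier if the integral in \eqref{eq:int} or $\int\|u\|_r^p\dd t$ reaches a given level, and take expectations. The martingale term has mean zero, and the boundary terms are at most $CM^2$. After an integration by parts, the Laplacian contributes at most $C\mu^2C_0^2\ell^\beta\le C$.

In the other terms we let $j\to\infty$ by dominated convergence. Indeed, the first derivatives of $\Theta$ at $(J_jU,J_jU^\sharp)$ converge boundedly and in $L^2$, the remaining drift lies in $L^1+L^2$, and the second order remainder of a jump is at most $C\|G(z/\ell,U)\|_2^2$. In the limit, the term with $F$ is at most $C\mu^{n\sigma}\ell^\beta\le C$. The noise terms add up to the generator of $L$, applied at $z=0$ to
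\[
z\mapsto\Theta\big(e^{-\ii z|U|^\alpha/\ell}U,e^{-\ii z|U^\sharp|^\alpha/\ell}U^\sharp\big)=\chi\Im\big(e^{-\ii z\xi/\ell}U\overline{U^\sharp}\big),\qquad\xi=|U|^\alpha-|U^\sharp|^\alpha,
\]
where $\chi=\chi(|U|,|U^\sharp|)$. This equals $-\chi\Im(\psi(\xi/\ell)U\overline{U^\sharp})$. For fixed $\ell$ its integral in $x$ is bounded, so the extra stopping can be removed. We obtain
\[
\Big|\E\int_0^\tau\!\!\int\chi\Im\big(\psi(\xi/\ell)U\overline{U^\sharp}\big)\dd x\,\dd t\Big|\le C,
\]
with $C$ independent of $\mu$. Where $\chi\ne0$ the number $\xi$ is bounded, so $\psi(\xi/\ell)=\ii b_\ell\xi/\ell+O(\ell^{-\beta})$ by \eqref{eq:psi} and \eqref{eq:I}. Now \eqref{eq:mono} gives $c|b_\ell|\ell^{-1}\E\tau\le C$, and hence $|b_\ell|\le C\ell^{1-\beta}$ for small $\ell$. By \eqref{eq:psi} and \eqref{eq:I} once more, $|\psi(\pm1/\ell)|\le C\ell^{-\beta}$. This is the second condition in \eqref{eq:iff}.

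\emph{Step 3: the bound on $\alpha$.} Let $n\ge3$, $p_*=2+\frac4n$, $r_*=\frac{2n}{n-2}$ and $T_1=T\wedge1$. We use data whose free evolution stays concentrated at the origin for a unit of time. For $\mu\ge1$ let
\[
\mathcal O=\{\xi\in\R^n:\mu^2\le|\xi|^2\le\mu^2+\tfrac12\},\qquad\hat\phi=|\mathcal O|^{-1/2}1_{\mathcal O}.
\]
Then $\|\phi\|_2=1$, $\|\nabla\phi\|_2\le2\mu$ and $|\mathcal O|\ge c\mu^{n-2}$. If $0\le t\le1$, $|x|\le\frac1{4\mu}$ and $\xi\in\mathcal O$, then $|x\cdot\xi-t(|\xi|^2-\mu^2)|\le1$. So there is $c_2>0$ such that
\begin{equation}\label{eq:conc}
|S_t\phi(x)|\ge3c_2\mu^{(n-2)/2},\qquad0\le t\le1,\ |x|\le\tfrac1{4\mu}.
\end{equation}

Let $u$ be the solution with datum $\eps\phi$, where $0<\eps\le M\wedge1$, and let $e(t)=u(t)-\eps S_t\phi$. By Proposition \ref{pr:str}, $\|S_\cdot\phi\|_{L^{p_*}(0,1;L^{p_*})}\le C_2$. Put
\[
\tau=T_1\wedge\inf\{t:\|u\|_{L^{p_*}(0,t;L^{p_*})}\ge2C_2\eps\}.
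\]
Since $\psi$ is continuous and $\psi(0)=0$, Step 2 gives $|\psi(\xi)|\le\eta+C_\eta|\xi|^\beta$ for every $\eta\in(0,1)$. Hence
\[
|D(y)|+|F(y)|\le2\eta|y|+C_\eta|y|^{p_*-1},\qquad\int_B|G(z,y)|^2\nu(\dd z)\le2\eta|y|^2+C_\eta|y|^{p_*}.
\]
Propositions \ref{pr:str} and \ref{pr:sstr} and the conservation of the norm yield
\[
\E\Big(\|e\|^2_{L^{p_*}(0,\tau;L^{p_*})}+\|e\|^2_{L^2(0,\tau;L^{r_*})}\Big)\le C\eta\eps^2+C_\eta\eps^{p_*}.
\]
So the left-hand side is $o(\eps^2)$ as $\eps\to0$, uniformly in $\mu$. In particular $\PP(\tau<T_1)=o(1)$.

Put $a=c_2\eps\mu^{(n-2)/2}$. The $L^{r_*}$-norm of the constant $a$ on the ball $|x|\le\frac1{4\mu}$ is $c_3\eps$, with $c_3$ independent of $\mu$. Fix $\ell_0>0$ with $\nu_0=\nu(|z|>\ell_0)>0$. A jump with $|z|>\ell_0$ occurs before $T_1$ with probability $P_0=1-e^{-\nu_0T_1}$. The expected number of such jumps at times $s\le\tau$ with $\|e(s-)\|_{r_*}>c_3\eps$ is at most
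\[
\nu_0(c_3\eps)^{-2}\,\E\|e\|^2_{L^2(0,\tau;L^{r_*})}=o(1).
\]
We can therefore fix $\eps$ such that the following holds for every $\mu$. With probability at least $P_0/2$, there is a jump with $|z|>\ell_0$ at a time $s\le T_1$ for which $\|e(s-)\|_{r_*}\le c_3\eps$. At such a time, \eqref{eq:conc} and Sobolev's inequality give
\[
c_3\eps\le\|(|u(s-)|-a)^+\|_{r_*}\le C\|\nabla(|u(s-)|-a)^+\|_2.
\]
On the other hand, by Lemma \ref{le:reg}, $\sup_t\|\nabla u(t)\|_2\le2\Lambda\eps\mu$ with probability at least $1-P_0/4$, where $\Lambda$ is independent of $\mu$. The two events intersect, and on their intersection Lemma \ref{le:jump} gives
\[
\alpha\ell_0\big(c_2\eps\mu^{(n-2)/2}\big)^\alpha c_3\eps\le C\Lambda\eps\mu.
\]
Letting $\mu\to\infty$, we conclude that $(n-2)\alpha\le2$.
\end{proof}

\end{document}
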